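\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\DeclareMathOperator{\har}{har}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\mon}{mon}
\DeclareMathOperator{\wt}{weight}
\newcommand{\Cp}{\mathbb{C}_p}
\newcommand{\E}{\mathcal{E}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}

\theoremstyle{plain}
\newtheorem*{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{Proposition}{Proposition}[subsection]
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{PropDef}[Proposition]{Proposition-Definition}
\theoremstyle{definition}
\newtheorem{Example}[Proposition]{Example}
\newtheorem{Remark}[Proposition]{Remark}
\numberwithin{equation}{subsection}
\begin{document}

\title[The harmonic Frobenius of an arbitrary punctured line]{The harmonic Frobenius of an arbitrary punctured line and a computation of $p$-adic multiple polylogarithms}
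\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $p\nmid N$, Jarossay expressed multiple harmonic sums at $N$-th roots of unity and $p$-adic cyclotomic multiple zeta values in terms of each other. We prove such formulas for the Coleman--Berkovich iterated integrals on $\mathbb{P}^1\setminus(S\cup\{0,\infty\})$, where $S\subset\Cp^\times$ is any finite set, with no hypothesis on its reduction. We determine exactly when the harmonic identity holds, what its radius of convergence is, and when it characterizes the Frobenius.

As an application, we compute $p$-adic multiple polylogarithms at arbitrary arguments from multiple harmonic sums and logarithms. This includes the $p$-adic cyclotomic multiple zeta values of level divisible by $p$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{$p$-adic multiple polylogarithms and multiple harmonic sums}

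Let $p$ be any prime number, with $|p|=1/p$. We fix a branch $\log$ of the logarithm on $\Cp^\times$, and write $z^X=\exp(X\log z)$ for a formal series $X$ without constant term. Put
\[ \omega=p^{-1/(p-1)},\qquad U=\{z\in\Cp : |z-1|<\omega\}. \]
The series $\exp(y)$ converges exactly for $|y|<\omega$, and it maps this disc isometrically onto the group $U$.

Let $S\subset\Cp^\times$ be finite and non-empty, and let $\E_S=\Cp\langle\langle e_0,(e_a)_{a\in S}\rangle\rangle$. We write $f[w]$ for the coefficient of a word $w$ in $f$. The weight of $w$ is its length, and its depth counts the letters other than $e_0$. The depth $d$ part of $f$ is $f^{(d)}$, and $f$ has \emph{positive depth} if $f^{(0)}=0$. The automorphism $\tau_\lambda$ multiplies every letter by $\lambda$.

The integration theory of Coleman \cite{Col} and Berkovich \cite{Ber} gives a canonical solution $L_S$ of the KZ equation
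\begin{equation}\label{KZ}
\dd L=\Big(e_0\frac{\dd z}{z}+\sum_{a\in S}e_a\frac{\dd z}{z-a}\Big)L
\end{equation}
such that $L_S(z)z^{-e_0}$ is analytic at $0$ with value $1$. Near $a\in S$ we have $L_S(z)=K_a(z)(1-z/a)^{e_a}\Phi_a^S$, with $K_a$ analytic, $K_a(a)=1$ and $\Phi^S_a\in\E_S$. We put
\[ R_a^S=(\Phi_a^S)^{-1}e_a\Phi_a^S. \]
The number $(-1)^d\Phi^S_a[e_0^{n_d-1}e_{a_d}\cdots e_0^{n_1-1}e_{a_1}]$ is the regularized $p$-adic multiple polylogarithm value $\Li_{n_1,\dots,n_d}(a_2/a_1,\dots,a/a_d)$. For $S=\mu_N$ and $a=1$ these are the $p$-adic cyclotomic multiple zeta values of level $N$ (see \cite{F1,Ya} for $p\nmid N$).

A \emph{harmonic word} on $S$ is a word $w=e_{a_{d+1}}e_0^{n_d-1}e_{a_d}\cdots e_0^{n_1-1}e_{a_1}$ with $d\geq0$, $a_i\in S$ and $n_i\geq 1$. For such a word we write $n=n_1+\dots+n_d$. For $m\geq1$, the weighted multiple harmonic sums and their generating series are
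\begin{equation}\label{har}
\har_m(w)=m^{n}\!\!\sum_{0<m_1<\dots<m_d<m}\!\!\frac{(\frac{a_2}{a_1})^{m_1}\cdots(\frac{a_{d+1}}{a_d})^{m_d}\,a_{d+1}^{-m}}{m_1^{n_1}\cdots m_d^{n_d}},
\qquad H_m^S=\sum_{w}\frac{(-1)^d}{m^n}\har_m(w)\,w .
\end{equation}

\subsection{The question of arbitrary punctures and bad reduction}

Suppose that $S=\mu_N$ with $p\nmid N$. The main theorem of Jarossay's paper \cite{J2} has three conclusions. The sums $\har_{p^\alpha m}$ are obtained from the sums $\har_m$ by an action of the crystalline Frobenius, which he calls the pro-unipotent harmonic action. This identity characterizes the Frobenius. Finally, the Frobenius is given by series in the numbers $\har_{p^\alpha}(w)$. The case $N=m=\alpha=1$ of the identity had been conjectured by Akagi, Hirose and Yasuda. The proof rests on an estimate obtained in \cite{J1} by solving the differential equation of the Frobenius. Other formulas in good reduction are due to \"Unver \cite{U1,U2} and, for $N=1$, to Furusho--Jarossay \cite{FJ} and Fan--Furusho \cite{FF}.

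The hypothesis $p\nmid N$ is a real restriction. For instance, $p$-th roots of unity occur in the special values of $p$-adic multiple $L$-functions \cite{FKMT}. The earlier work closest to ours is \cite{J3}, where Jarossay extends his identities to $S=\mu_{p^\alpha N}$, $p\nmid N$, for the $\alpha$-th iterate of the Frobenius. There the Frobenius is replaced by a solution of an extended differential equation, and zeta values of level $p^\alpha N$ are defined from its coefficients rather than as integrals.

We ask whether the three conclusions hold for the integrals $\Phi_a^S$ themselves, for every finite set $S$ and every power of $p$. We also ask whether all these integrals can be computed from multiple harmonic sums.

\subsection{Summary of the paper}

For a general $S$ the curve has no smooth model and $z\mapsto z^p$ does not preserve $S$, so the Frobenius has to be defined first. We do this by matching local monodromies. A \emph{datum} is a power $q=p^\alpha$, $\alpha\geq0$, together with a map $\pi:S\to T$ between non-empty finite subsets of $\Cp^\times$. Its \emph{Frobenius} is the unique family $g=(g_b)_{b\in T}$ of series in $\E_S$ without constant term such that
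\begin{equation}\label{defg}
R_b^T(e_0,g)=\frac1q\sum_{\pi(a)=b}\tau_qR_a^S\qquad(b\in T).
\end{equation}
Here $f(e_0,g)$ is obtained from $f\in\E_T$ by replacing each $e_b$ by $g_b$. The coefficients of $g$ are polynomials over $\mathbb{Q}$ in $p$-adic multiple polylogarithm values.

We call $f\in\E_S$ \emph{$\rho$-convergent} if, for each $d$, $|f[w]|\rho^{\wt(w)}\to0$ as $w$ runs through the words of depth $d$. For $\rho=1$ this is the notion of \emph{summable} series of \cite{J2}.

The main point, prepared in \S1 and proved in \S2, is that $g$ is summable. We prove this locally, on discs where $z^{qe_0}$ converges, and pass to the whole line by a Mittag-Leffler decomposition. No result of \cite{J1,J2,J3} is used. In \S3 and \S4 we turn the harmonic identity into a matrix difference equation and solve it. In \S5 we prove the uniqueness and optimality statements, and \S6 contains the applications.

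Several ideas are borrowed. Letting $l\to\infty$ in the coefficient of $e_0^lw$, and cutting the domain of summation into blocks of length $q$, both come from \cite{J2}. In good reduction, (\ref{defg}) is a form of the relation between Deligne's and Furusho's associators \cite{F2}. Treating a Frobenius matrix as an analytic function of an exponent which satisfies a difference equation is Dwork's Boyarsky principle \cite{Dw}.

\subsection{Main result and applications}

Put $\varepsilon=\max_{a\in S}|a^q/\pi(a)-1|$. The datum is \emph{admissible} if $\varepsilon<\omega$, and we then put $\rho_0=\min(p,\omega/\varepsilon)>1$. The set $T$ is \emph{separated} if its elements are distinct in $\Cp^\times/U$.

\begin{Theorem}
Let $(q,\pi:S\to T)$ be a datum and let $g$ be its Frobenius.

\textup{(i) (integrals)} The datum is admissible if and only if, for all $m\geq1$ and all harmonic words $w$ on $S$, the following series converges and
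\begin{equation}\label{main}
\har_{qm}(w)=(-1)^d\sum_{l\geq0}m^{n+l}\,H_m^T(e_0,g)[e_0^lw].
\end{equation}
In that case $g$ is $\rho$-convergent for every $\rho<\rho_0$. If moreover $q>1$, it is not $\rho_0$-convergent.

\textup{(ii) (series)} Assume that the datum is admissible and $T$ is separated. With the matrices of \S3.2, where $\Gamma(x)$ is a rearrangement of the coefficients of $g$ and $P(x)$ is a generating series of the numbers $\har_q(w)$, we have
\begin{equation}\label{gamma}
\Gamma(x+1)\,Z_T\,\big(1-\one(x-e_0)^{-1}\mathbf{g}\big)=P(x)\,\big(1-\one(x-e_0)^{-1}\mathbf{e}\big)\,\Gamma(x).
\end{equation}
Its solution, given in Proposition \ref{recursion}, expresses every coefficient of $g$ by convergent series in the numbers $\har_q(w)$.

\textup{(iii) (comparison)} Assume that the datum is admissible and $\pi$ is surjective. Then $g$ is the only family of summable Lie series of positive depth satisfying \textup{(\ref{main})} if and only if $T$ is separated.
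\end{Theorem}

None of these conditions restricts $S$ or $q$. The map $\pi(a)=a^q$ is always admissible. Taking for $T$ a set of representatives of the $a^q$ modulo $U$ gives a datum to which all three parts apply. Since $U$ has no torsion, any set of roots of unity is separated. Thus the whole theorem holds for $S=\mu_N$ and $\pi(\xi)=\xi^q$, for all $N$, $p$ and $q$.

For $p\nmid N$, (\ref{main}) is the identity of \cite{J2} written on coefficients. The family constructed in \cite{J3} is also a special case of $g$, so it is expressed by Coleman--Berkovich integrals (Remark \ref{compare}). The case $m=1$ of (\ref{main}) extends the Akagi--Hirose--Yasuda formula to arbitrary arguments:
\begin{equation}\label{AHY}
\har_q(w)=(-1)^d\sum_{b\in T}b^{-1}\sum_{l\geq0}g_b[e_0^lw].
\end{equation}

In bad reduction one Frobenius need not determine the $\Phi_a^S$ (Remark \ref{failure}). However, finitely many do, once logarithms are added.

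\begin{Corollary}\label{cor1}
For every $S$ there are a finite set $\mathcal X\subset\Cp$ and finitely many explicit admissible data with separated targets which have the following property. Every coefficient of every $\Phi_a^S$ is a polynomial over $\mathbb{Q}$ in the numbers $\log(y-y')$, with $y\neq y'$ in $\mathcal X$, and in the series of multiple harmonic sums which part \textup{(ii)} attaches to these data.
\end{Corollary}

For roots of unity, cyclotomic sums suffice except for one family of values of level $p$. Let $g^{\mu_N}$ be the Frobenius of the datum given by $q=p$ and the map $\xi\mapsto\xi^p$ from $\mu_N$ onto its image.

\begin{Corollary}\label{cor2}
For all $N$ and $p$, the $\mathbb{Q}$-algebra generated by the coefficients of $\Phi_1^{\mu_N}$ is generated by the coefficients of the $g^{\mu_{N/p^k}}$, $0\leq k\leq v_p(N)$, together with, if $p\mid N$, the numbers $\Phi_1^{\mu_p}[e_{\zeta_1}\cdots e_{\zeta_d}]$, $\zeta_i\in\mu_p$.
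\end{Corollary}

Our formulas for $g$ and $\Phi^S_a$ are recursions on the depth or the weight; we do not give closed forms.

\section{Setting for the harmonic action of integrals}

We collect what \S2 needs: the properties of $p$-adic parallel transport (\S1.1), a residue formula (\S1.2), and the stability of $\rho$-convergence (\S1.3).

\subsection{Review on Coleman solutions}

Let $\E$ be an algebra of non-commutative formal series over $\Cp$ in finitely many letters, with augmentation ideal $\m$. A \emph{substitution} is a continuous morphism between two such algebras. An $\E$-valued function or form is analytic if all its coefficients are. Open sets are taken in the Berkovich line, and a $\Cp$-point counts as a closed disc of radius $0$.

We use the following theorem of Berkovich \cite[\S9.4]{Ber}. Given a unipotent connection on a smooth $\Cp$-analytic space and a path between two $\Cp$-points, there is a parallel transport between the germs of horizontal sections at the two ends. It depends only on the homotopy class of the path. It is compatible with composition of paths, morphisms of connections, tensor products and pull-back by analytic maps. For the logarithm connection on $\mathbb{G}_m$ it is given by $\log$. (See \cite{KL} for the comparison with Vologodsky's theory.)

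A connected open set $V\subset\mathbb{P}^1$ is simply connected, so the path plays no role. Let $\Omega$ be an analytic $\m$-valued $1$-form on $V$. Applying the theorem to the quotients $\E/\m^k$ singles out certain solutions $Y:V(\Cp)\to1+\m$ of $\dd Y=\Omega Y$, the \emph{Coleman solutions} of $\Omega$. They have the following properties.

\begin{itemize}
\item[(C1)] They form one orbit under right multiplication by $1+\m$.
\item[(C2)] If $Y$ is a Coleman solution, then $Y\circ f$, $\psi(Y)$ and $GY$ are Coleman solutions of the corresponding forms. Here $f$ is an analytic map, $\psi$ a substitution, and $G$ an analytic function with values in $1+\m$.
\item[(C3)] For $X\in\m$, the function $z^X$ is a Coleman solution of $X\,\dd z/z$.
\item[(C4)] If $\Omega$ takes its values in Lie series, then $Y(z)Y(z')^{-1}$ is group-like.
\end{itemize}

Suppose that $\Omega$ has a simple pole at $t$ with residue $X$. Solving weight by weight gives a unique analytic germ $K$ with $K(t)=1$ such that $K(z)(z-t)^X$ is a solution. It is a Coleman solution by (C2) and (C3). By uniqueness, it is group-like when $\Omega$ is Lie-valued. The same holds at $\infty$. Hence $L_S$ and $\Phi_a^S$ are well defined and group-like, and $R_a^S$ is a Lie series.

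\subsection{Monodromy and a residue formula}

Let $B$ be an open disc or the affine line. Let $D_1,\dots,D_k\subset B$ be disjoint closed discs, let $t_i\in D_i(\Cp)$, and put $V=B\setminus\bigcup D_i$. Let $Y^t$ be a Coleman solution of $\sum X_i\,\dd z/(z-t_i)$ on $\mathbb{A}^1\setminus\{t_1,\dots,t_k\}$, where the $X_i$ are free letters.

\begin{Lemma}\label{normal}
Every Coleman solution $Y$ on $V$ can be written $Y=G\,\psi(Y^t)$, with $G$ analytic on $V$ and $\psi$ a substitution.
\end{Lemma}

\begin{proof}
By the Mittag-Leffler decomposition, an analytic form on $V$ is exact up to a linear combination of the $\dd z/(z-t_i)$. Let $\Omega=\dd Y\,Y^{-1}$. Weight by weight, we find an analytic $G_0$ with values in $1+\m$ and elements $X'_i\in\m$ such that $\dd G_0=\Omega G_0-G_0\sum X'_i\,\dd z/(z-t_i)$. Let $\psi_0(X_i)=X'_i$. By (C1) and (C2), $Y=G_0\psi_0(Y^t)c$ for a constant $c$. Take $G=G_0c$ and $\psi=c^{-1}\psi_0(\cdot)\,c$.
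\end{proof}

\begin{PropDef}
Let $Y$ be a Coleman solution on an annulus $r<|z-t|<r'$. There is a unique $X\in\m$ such that $Y(z)(z-t)^{-X}$ is analytic there. It does not change when we pass to a concentric subannulus. We denote it by $\mon_D(Y)$, where $D=\{|z-t|\leq r\}$.
\end{PropDef}

\begin{proof}
Existence is Lemma \ref{normal} with $k=1$. If $X\neq X'$, the lowest weight term of $(z-t)^X(z-t)^{-X'}-1$ is a non-zero multiple of $\log(z-t)$. This function is analytic on no annulus centered at $t$.
\end{proof}

Modulo $\m^2$, $\mon_D(Y)$ is the residue of $\dd Y\,Y^{-1}$ on the annulus. For $G$ analytic and $c$ constant we have
\[ \mon_D(G\,\psi(Y)\,c)=c^{-1}\psi(\mon_DY)\,c,\qquad\text{and}\qquad \mon_a(L_S)=R^S_a. \]
Suppose that an analytic map $f$ sends an annulus bordering $D\ni t$ into an annulus bordering $D'\ni t'$. Suppose also that $f-t'=\kappa(z-t)^ju$, with $\kappa$ constant and $|u-1|<1$. Then $\log u$ is analytic, so
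\begin{equation}\label{pull}
\mon_D(Y\circ f)=j\,\mon_{D'}(Y).
\end{equation}
In particular, monodromy does not depend on the center or on the affine coordinate.

\begin{Lemma}\label{same}
If two $\E$-valued Coleman solutions $Y_1,Y_2$ on $V$, of possibly different forms, have the same monodromy along each $D_i$, then $Y_1Y_2^{-1}$ is analytic on $V$.
\end{Lemma}

\begin{proof}
Write $Y_j=G_j\psi_j(Y^t)$. Then $\psi_1$ and $\psi_2$ agree on the elements $\mon_{t_i}(Y^t)\equiv X_i \bmod\m^2$, which are topological generators. So $\psi_1=\psi_2$ and $Y_1Y_2^{-1}=G_1G_2^{-1}$.
\end{proof}

A relation of the next type appears in \cite{U1} for $\mathbb{P}^1\setminus\{0,1,\infty\}$.

\begin{Proposition}\label{residue}
Let $Y$ be a Coleman solution on $V$, and let $D\subset B$ be a closed disc containing all the $D_i$. Then $\mon_D(Y)=\sum_i\mon_{D_i}(Y)$.
\end{Proposition}

\begin{proof}
We use induction on $k$. By Lemma \ref{normal} we may assume that $Y=Y^t$, $D_i=\{t_i\}$ and $B=\mathbb{A}^1$. The case $k\leq1$ is then clear. For $k\geq2$, choose an affine coordinate in which the $t_i$ are integral and meet at least two residue classes. We may take for $D$ the closed unit disc.

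Let $\xi_j$ be the Teichm\"uller representatives of these classes, and let $Q>1$ be a power of $p$ with $\xi_j^Q=\xi_j$ for all $j$. Choose $r<1$ with $r^Q\geq|p|$ such that the discs $D'_j=\{|z-\xi_j|\leq r\}$ contain all the $t_i$. The induction hypothesis applies in each residue class, so it remains to prove the formula for the discs $D'_j$. By Lemma \ref{normal} again, we may assume that $Y=Y^\xi$.

Put $\sigma=\mon_D(Y)-\sum_j\mon_{D'_j}(Y)$; it lies in $\m^2$. The polynomials $z^Q-\xi_j$ and $(z-\xi_j)^Q$ are congruent modulo $p$. Hence $Y(z^Q)$ is a Coleman solution on $\mathbb{A}^1\setminus\bigcup D'_j$, and by (\ref{pull}) its monodromies along $D$ and the $D'_j$ are $Q$ times those of $Y$. Writing $Y(z^Q)=G\psi(Y)$, we get $\psi(X_j)\equiv QX_j\bmod\m^2$ and $\psi(\sigma)=Q\sigma$. If $\sigma\neq0$, its lowest term has weight $s\geq2$, and $Q^s=Q$. This is absurd.
\end{proof}

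\subsection{Convergence in bounded depth}

An $\E_S$-valued analytic function on an open set is \emph{$\rho$-convergent} if the condition of \S0.3 holds for the supremum norm on each affinoid subdomain.

\begin{Lemma}\label{stable}
The following operations preserve $\rho$-convergence:

\textup{(a)} sums, products, $\tau_\lambda$ for $|\lambda|\leq1$, and $f\mapsto f(e_0,g)$ when the $g_b$ are $\rho$-convergent of positive depth;

\textup{(b)} on an open disc, taking a value, a Taylor coefficient, the primitive vanishing at a given point, or $(f(z)-f(a))/(z-a)$;

\textup{(c)} on an open annulus bordering $D$, integrating termwise a Laurent series without residue, or taking the principal part, viewed as a function on $\mathbb{P}^1\setminus D$.
\end{Lemma}

\begin{proof}
(a) Modulo the words of depth $>d$, the $\rho$-convergent series form a Banach algebra for the norm $\|f\|=\max|f[w]|\rho^{\wt(w)}$. The image of a word $w$ of depth $\leq d$ under the substitution has norm at most $\rho^{\wt(w)}\max_b(1,\|g_b\|/\rho)^d$.

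(b), (c) Each operation is applied coefficient by coefficient. It is a continuous linear map for uniform convergence on affinoids. For primitives this holds because $|1/j|\leq j$ for $j\geq1$ and the disc or annulus is open.
\end{proof}

\section{The harmonic action of integrals}

After describing the first terms of $g$ (\S2.1), we prove that it converges (\S2.2) and deduce the identity (\ref{main}) (\S2.3).

\subsection{The Frobenius of a datum}

The substitution $e_0\mapsto e_0$, $e_b\mapsto R^T_b$ is the identity modulo $\m^2$, so it is an automorphism of $\E_T$. It and its inverse preserve Lie series and series of positive depth. Hence (\ref{defg}) has a unique solution, and the $g_b$ are Lie series of positive depth. Since $(\Phi^S_a)^{(0)}=a^{e_0}$, we find
\begin{equation}\label{depthone}
(R_a^S)^{(1)}=a^{-e_0}e_aa^{e_0},\qquad g_b^{(1)}=\sum_{\pi(a)=b}\lambda_a^{e_0}e_a\lambda_a^{-e_0},\qquad\text{where }\lambda_a=\frac{\pi(a)}{a^q}.
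\end{equation}
We put
\begin{equation}\label{defF}
Y_1(z)=\tau_qL_S(z),\qquad Y_2(z)=L_T(z^q)(e_0,g),\qquad F=Y_1Y_2^{-1}.
\end{equation}
We have $F^{(0)}=1$. Near $0$, $F=\sum_{k\geq0}F_kz^k$ with $F_0=1$.

\begin{Example}
Take $\pi(a)=a^q$. Put $\ell_k(t)=\Li_k(t)-q^{-k}\Li_k(t^q)$, with $\Li_1(1)=0$. The depth one part of $\Phi_a^Sa^{-e_0}$ is $-\sum_{a',k}\Li_k(a/a')\ad(e_0)^{k-1}e_{a'}$. So (\ref{defg}) gives
\[ g_b^{(2)}=\sum_{a^q=b}\ \sum_{a'\in S}\ \sum_{k\geq1}q^k\ell_k(a/a')\,[\ad(e_0)^{k-1}e_{a'},e_a]. \]
For $w=e_te_0^{n-1}e_1$, with any $t\in\Cp^\times$, the identity (\ref{AHY}) becomes
\[ \sum_{0<k<q}\frac{t^k}{k^n}=\ell_n(t)+(-1)^nt^q\sum_{l\geq0}\binom{n+l-1}{l}q^l\,\ell_{n+l}(t^{-1}). \]
\end{Example}

\begin{Remark}\label{compare}
Let $T=\mu_N$ with $p\nmid N$, let $S=\mu_{p^\nu N}$ with $p^\nu\mid q$, and let $\pi(a)=a^q$. Suppose that $\tau_qL_S(z)=F'(z)L_T(z^q)(e_0,g')$ near $0$, where the coefficients of $F'$ are overconvergent outside the residue discs of $T$. Modulo any power of $\m$, both sides are Coleman solutions of the same form outside closed discs of radius close to $1$, so they agree there. Their monodromies along these discs are computed by Proposition \ref{residue} and (\ref{pull}). Equating them gives (\ref{defg}) for $g'$, so $g'=g$.

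For $\nu=0$ this applies to \cite[\S1.1.3]{J2} and gives $g_{\xi^q}=\Ad_{\Phi^{(\xi)}_{p,\alpha}}(e_\xi)$ in the notation of that paper. For $p^\nu=q$ it applies to the family of \cite[Theorem-Definition V-1.a]{J3}, up to the normalization of the letters.
\end{Remark}

\subsection{Convergence of the Frobenius}

We start with a local statement. It holds however close to each other the punctures are. For $y\in\Cp^\times\setminus S$, put $R^S_{a,y}=L_S(y)R_a^SL_S(y)^{-1}$.

\begin{Lemma}\label{local}
Let $B\subset\mathbb{G}_m$ be an open disc and let $y\in B(\Cp)\setminus S$. Assume that $\rho\sup_B|q\log(z/y)|<\omega$. Then $E(z)=(z/y)^{qe_0}$ and its inverse are $\rho$-convergent on $B$, and $\tau_qR^S_{a,y}$ is $\rho$-convergent for all $a\in S\cap B$.
\end{Lemma}

\begin{proof}
The first assertion follows from $|l!|\geq\omega^l$. The function $Y=E^{-1}\tau_q\big(L_SL_S(y)^{-1}\big)$ is a Coleman solution on $B\setminus S$ of the form $\Omega=\sum_{a\in S}qE^{-1}e_aE\,\dd z/(z-a)$, which has depth one. It satisfies $Y(y)=1$ and $\mon_a(Y)=\tau_qR^S_{a,y}$.

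We construct a function $G$, $\rho$-convergent on the whole of $B$, with $G^{(0)}=1$ and $G(y)=1$, and $\rho$-convergent series $X'_a$ of positive depth, such that
\[ \dd G=\Omega G-G\sum_{a\in S\cap B}X'_a\frac{\dd z}{z-a}. \]
In depth $d\geq1$ this equation reads
\[ \dd G^{(d)}+\sum_{a\in S\cap B}(X'_a)^{(d)}\frac{\dd z}{z-a}=\Big(f+\sum_{a\in S\cap B}\frac{f_a}{z-a}\Big)\dd z . \]
The functions $f$ and $f_a$ involve only the unknowns of lower depth, so they are $\rho$-convergent on $B$ by induction. We take $(X'_a)^{(d)}=f_a(a)$ and $G^{(d)}=\int_y\big(f+\sum_a\frac{f_a-f_a(a)}{z-a}\big)\dd z$. These are $\rho$-convergent by Lemma \ref{stable}.

Let $Y^t$ be the solution of \S1.2 for the points of $S\cap B$, with $Y^t(y)=1$, and let $\psi(X_a)=X'_a$. Then $Y=G\psi(Y^t)$, so $\mon_a(Y)=\psi(\mon_aY^t)$. In each depth this is a polynomial in finitely many homogeneous parts of the $X'_{a'}$. It is therefore $\rho$-convergent.
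\end{proof}

\begin{Proposition}\label{conv}
If the datum is admissible and $\rho<\rho_0$, then all $g_b$ and all $F_k$ are $\rho$-convergent.
\end{Proposition}

\begin{proof}
In (a), (b) and (c) we assume that $q\in\{1,p\}$.

(a) \emph{The discs.} Put $r=\max(\varepsilon,\omega^p)$, so that $\rho_0=\omega/r$. Choose $r'$ with $r<r'<\omega$ and $\rho r'<\omega$, such that no $|b/b'-1|$ with $b,b'\in T$ lies in $(r,r']$. For $b\in T$ put
\[ D'_b=\{|z/b-1|\leq r\}\subset B'_b=\{|z/b-1|<r'\}. \]
Two such pairs are either equal or have disjoint $B'$. Let $D_b\subset B_b$ be their preimages under $z\mapsto z^q$.

We have $|z^p-1|=|z-1|^p$ if $|z-1|>\omega$, and $|z^p-1|\leq\omega^p$ otherwise. Hence, if $\beta^q=b$, then $D_b$ and $B_b$ are the discs $|z/\beta-1|\leq r^{1/q}$ and $|z/\beta-1|<r'^{1/q}$. All $q$-th roots of $b$ lie in $D_b$. So on $B_b\setminus D_b$ we have $z^q-b=(z-\beta)^qu$ with $|u-1|<1$. Since $a^q\in D'_{\pi(a)}$ for all $a\in S$, we also have $S\cap B_b=S\cap D_b=\pi^{-1}(T\cap D'_b)$.

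(b) \emph{$F$ is analytic on $W=\mathbb{P}^1\setminus\bigcup D_b$.} By (\ref{pull}), Proposition \ref{residue} and (\ref{defg}),
\[ \mon_{D_b}(Y_2)=q\sum_{b'\in T\cap D'_b}R^T_{b'}(e_0,g)=\sum_{a\in S\cap D_b}\tau_qR_a^S=\mon_{D_b}(Y_1). \]
At $0$ both monodromies equal $qe_0$. By Lemma \ref{same}, $F$ is analytic on $W\setminus\{0,\infty\}$, and we know that it is analytic at $0$. By Proposition \ref{residue}, $Y_1$ and $Y_2$ have the same monodromy $X$ along a large disc. Their forms have simple poles at $\infty$, so each $Y_jz^{-X}$ is analytic at $\infty$ by \S1.1. Hence so is $F$.

(c) \emph{Induction on the depth.} We show that $g^{(d)}$ is $\rho$-convergent and that $F^{(d)}$ is $\rho$-convergent on $W$. This is clear for $d=0$. Let $d\geq1$ and assume it in lower depths.

Fix $b\in T$ and a $\Cp$-point $y$ of $B_b\setminus D_b$. On $B_b$ we have $|q\log(z/y)|=|\log(z^q/y^q)|<r'$. So Lemma \ref{local} applies to $(S,q,B_b,y)$, and likewise to $(T,1,B'_b,y^q)$. Thus $R^T_{b,y^q}$ and the $\tau_qR^S_{a,y}$ with $\pi(a)=b$ are $\rho$-convergent. Conjugating (\ref{defg}) by $Y_2(y)=F(y)^{-1}Y_1(y)$ gives
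\[ R^T_{b,y^q}(e_0,g)=\frac1q\,F(y)^{-1}\Big(\sum_{\pi(a)=b}\tau_qR^S_{a,y}\Big)F(y). \]
The depth $d$ part of the right side involves $F$ only in depths $<d$. By (\ref{depthone}), the depth $d$ part of the left side is $(y^q/b)^{e_0}g_b^{(d)}(y^q/b)^{-e_0}$, plus terms which involve $g$ only in depths $<d$. Since $(y^q/b)^{\pm e_0}$ is $\rho$-convergent, so is $g_b^{(d)}$. This holds for every $b$.

Next, the differential equations of $Y_1$ and $Y_2$ give
\[ \dd F^{(d)}-q[e_0,F^{(d)}]\frac{\dd z}{z}=\eta,\qquad \eta=\sum_{a\in S}qe_aF^{(d-1)}\frac{\dd z}{z-a}-\sum_{b'\in T}\sum_{k<d}F^{(k)}g_{b'}^{(d-k)}\frac{\dd(z^q)}{z^q-b'}. \]
The form $\eta$ is $\rho$-convergent on the annulus $B_b\setminus D_b$. With $E=(z/y)^{qe_0}$, the equation reads $\dd(E^{-1}F^{(d)}E)=E^{-1}\eta E$ on this annulus. By Lemma \ref{stable},
\[ F^{(d)}=EfE^{-1}+EcE^{-1}, \]
where $f$ is $\rho$-convergent on the annulus and $c\in\E_S$ is a constant of integration.

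We need no estimate for $c$, because $EcE^{-1}$ is analytic on the whole disc $B_b$. The principal part of $F^{(d)}$ along $D_b$ is therefore that of $EfE^{-1}$, which is $\rho$-convergent on $\mathbb{P}^1\setminus D_b$. By (b), subtracting from $F^{(d)}$ its principal parts along the distinct discs $D_b$ leaves an analytic function on $\mathbb{P}^1$, hence a constant. This constant is $\rho$-convergent, since $F^{(d)}(0)=0$. This completes the induction.

(d) \emph{The case $q=pq'$ with $q'>1$.} We use induction on $q$. Choose an injective map $\pi':S\to\Cp^\times$ with $|a^p/\pi'(a)-1|\leq\omega^p$ for all $a$. Let $S'$ be its image, and define $\pi'':S'\to T$ by $\pi=\pi''\pi'$. The data $(p,\pi')$ and $(q',\pi'')$ are admissible, and their radii are at least $\rho_0$. Let $(g',F')$ and $(g'',F'')$ be attached to them.

Let $\psi:\E_{S'}\to\E_S$ fix $e_0$ and send $e_{a'}$ to $\tau_{q'}(g'_{a'})/q'$. Then $\psi(\tau_{q'}f)=\tau_{q'}(f(e_0,g'))$ for all $f\in\E_{S'}$. Hence
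\[ R^T_b(e_0,\psi(g''))=\frac1{q'}\sum_{\pi''(a')=b}\tau_{q'}\big(R^{S'}_{a'}(e_0,g')\big)=\frac1q\sum_{\pi(a)=b}\tau_qR^S_a . \]
So $g=\psi(g'')$, and (\ref{defF}) gives $F(z)=\tau_{q'}(F'(z))\,\psi(F''(z^p))$. We conclude by Lemma \ref{stable}(a).
\end{proof}

\subsection{Proof of equation (\ref{main})}

We write $f\equiv f'$ when $f-f'\in\E_Se_0$. Put $c_k=\sum_{a\in S}a^{-k}e_a$. Since $(k-e_0)^{-1}=\sum_{j\geq1}k^{-j}e_0^{j-1}$, definition (\ref{har}) says that
\begin{equation}\label{Hexp}
H^S_m=\sum_{d\geq0}(-1)^d\sum_{0<m_1<\dots<m_d<m}c_{m-m_d}(m_d-e_0)^{-1}c_{m_d-m_{d-1}}\cdots(m_1-e_0)^{-1}c_{m_1}.
\end{equation}
Write $L_S=\big(\sum_kL^S_kz^k\big)z^{e_0}$ near $0$. Equation (\ref{KZ}) gives $(m-e_0)L^S_m\equiv-\sum_{k<m}c_{m-k}L^S_k$. By induction on $m$, $(m-e_0)L_m^S\equiv-H_m^S$. The same holds for $T$.

Assume that the datum is admissible. Take the coefficient of $z^{qm}$ in $Y_1z^{-qe_0}=FY_2z^{-qe_0}$ and multiply it on the left by $m-e_0$. This gives
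\[ H^T_m(e_0,g)\equiv q^{-1}\tau_qH^S_{qm}+(m-e_0)X,\qquad X=\sum_{k=0}^{m-1}F_{q(m-k)}\,L^T_k(e_0,g). \]
Let $w$ be a harmonic word. No word of $H^S_{qm}$ begins with $e_0$, and the contribution of $(m-e_0)X$ telescopes. So for all $j\geq0$,
\[ \sum_{l=0}^{j}m^l\,H^T_m(e_0,g)[e_0^lw]=(-1)^dm^{-n}\har_{qm}(w)+m^{j+1}X[e_0^jw]. \]
The $F_i$ with $i\geq1$ have positive depth. Hence $X[e_0^jw]$ is a finite linear combination, with coefficients independent of $j$, of the numbers $F_i[e_0^jw']$, where $w'$ is a non-empty prefix of $w$. These tend to $0$ as $j\to\infty$, by Proposition \ref{conv} with $\rho=1$. This proves (\ref{main}).

Conversely, assume (\ref{main}) for $m=1$ and $w=e_a$. By (\ref{depthone}), it says that $\sum_l(\log\lambda_a)^l/l!$ converges to $\lambda_a$. So $\lambda_a\in U$ for all $a$, and the datum is admissible.

This proves part (i) of the theorem except for its last sentence, which is proved in \S5.2.

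\section{Setting for the computation by series}

We prove two vanishing criteria (\S3.1) and write multiple harmonic sums as products of matrices (\S3.2).

\subsection{Two vanishing criteria}

Let $\mathcal K$ be the fraction field of the Tate algebra $\Cp\langle x\rangle$, and let $\partial=\dd/\dd x$. A non-zero element of $\mathcal K$ has finitely many zeros and poles in the closed unit disc.

\begin{Lemma}\label{indep}
Let $T$ be separated and let $f_b\in\mathcal K$ for $b\in T$. If $\sum_bf_b(m)b^{-m}=0$ for all large integers $m$, then all $f_b$ vanish.
\end{Lemma}

\begin{proof}
Take a non-trivial relation with as few terms as possible, and normalize it so that $f_{b_0}=1$. Some $f=f_b$ with $b\neq b_0$ is non-zero. Subtract the relation at $m$ from $b_0$ times the relation at $m+1$. The result has fewer terms, so $f(x+1)=\lambda f(x)$ with $\lambda=b/b_0$.

The set of zeros and poles of $f$ is finite and stable under $x\mapsto x+1$, so it is empty. Thus $\partial f/f$ lies in $\Cp\langle x\rangle$. It is periodic, hence equal to a constant $\mu$. So $f=f(0)\exp(\mu x)$ lies in $\Cp\langle x\rangle$. This forces $|\mu|<\omega$ and $\lambda=\exp\mu\in U$, a contradiction.
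\end{proof}

Let $\partial_0$ be the derivation with $\partial_0e_0=1$ and $\partial_0e_a=0$ for $a\in S$. It kills every Lie series of positive depth.

\begin{Lemma}\label{ends}
Let $f$ be a series in the letters of $\E_S$ with coefficients in $\mathcal K$, such that $(\partial+\partial_0)f=0$. Let $u$ be a word, possibly empty, which does not end with $e_0$. Then for $k\geq0$,
\begin{equation}\label{endrec}
(k+1)f[ue_0^{k+1}]=-\partial f[ue_0^k]-\sum_{u'}f[u'e_0^k],
\end{equation}
where the sum is over the insertions of one $e_0$ in front of a letter of $u$. In particular, if $f[u]=0$ for all such $u$, then $f=0$.
\end{Lemma}

\begin{proof}
The coefficient $(\partial_0f)[v]$ is the sum of the $f[v']$ over all insertions $v'$ of one $e_0$ into $v$. Apply this to $v=ue_0^k$. The last assertion follows by induction on $k$.
\end{proof}

\subsection{Multiple harmonic sums as products of matrices}

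Assume that the datum is admissible. Let $\mathbf e=(e_a)_{a\in S}$ and $\mathbf g=(g_b)_{b\in T}$ be row vectors, and let $\one$ be a column of ones. Let $Z_S$ and $Z_T$ be the diagonal matrices with entries $a^{-1}$ and $b^{-1}$. With $(x-e_0)^{-1}=\sum_{j\geq1}x^{-j}e_0^{j-1}$, put
\begin{gather*}
M_S(x)=1-\one(x-e_0)^{-1}\mathbf e,\qquad M_T(x)=1-\one(x-e_0)^{-1}\mathbf g,\\
P(x)=Z_S\,M_S\big(x+\tfrac{q-1}{q}\big)\,Z_S\cdots Z_S\,M_S\big(x+\tfrac1q\big)\,Z_S,
\end{gather*}
where $Z_S$ occurs $q$ times. We have $P^{(0)}=Z_S^q$. Expanding the product shows that the only other non-zero coefficients of $P$ are among the
\[ P_{a,a_1}(x)[e_0^{n_d-1}e_{a_d}\cdots e_0^{n_1-1}e_{a_1}]=(-1)^d\!\!\sum_{l_1,\dots,l_d\geq0}\Big(\prod_{i}\binom{-n_i}{l_i}x^{l_i}\Big)\har_q(e_ae_0^{n_d+l_d-1}e_{a_d}\cdots e_0^{n_1+l_1-1}e_{a_1}). \]
These series converge for $|x|<p$. Finally, let $\Gamma(x)$ be the $S\times T$ matrix defined, for every word $u$, by
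\[ \Gamma_{a,b}(x)[u]=\sum_{l\geq0}g_b[e_0^le_au]\,x^l . \]
By Proposition \ref{conv} these series converge for $|x|<\rho_0$. Knowing $\Gamma^{(d)}$ is the same as knowing $g^{(d+1)}$.

\begin{Lemma}\label{vector}
Define columns $\mathbf u_m$ and $\mathbf v_m$ for $m\geq1$ by
\[ \mathbf u_1=P(0)\one,\quad \mathbf u_{m+1}=P(m)M_S(m)\mathbf u_m,\qquad \mathbf v_1=Z_T\one,\quad \mathbf v_{m+1}=Z_TM_T(m)\mathbf v_m. \]
Then $\mathbf u_m\equiv\Gamma(m)\mathbf v_m$ for all $m\geq1$.
\end{Lemma}

\begin{proof}
Since $\mathbf eZ_S^k\one=c_k$, formula (\ref{Hexp}) reads $H_m^S=\mathbf eZ_SM_S(m-1)Z_S\cdots M_S(1)Z_S\one$. Moreover $\tau_qM_S(k)=M_S(k/q)$. Hence $q^{-1}\tau_qH^S_{qm}=\mathbf e\,\mathbf u_m$, and likewise $H_m^T(e_0,g)=\mathbf g\,\mathbf v_m$. Let $u$ be a word not ending with $e_0$. Then (\ref{main}) for $w=e_au$ gives
\[ (\mathbf u_m)_a[u]=\sum_{l\geq0}m^l(\mathbf g\,\mathbf v_m)[e_0^le_au]=(\Gamma(m)\mathbf v_m)_a[u]. \]
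The last equality holds because the $g_b$ have positive depth.
\end{proof}

\section{The computation of the Frobenius by series}

In this section the datum is admissible and $T$ is separated. We establish the difference equation (\S4.1) and solve it (\S4.2). This proves part (ii) of the theorem.

\subsection{Proof of equation (\ref{gamma})}

Put $\Theta(x)=\Gamma(x+1)Z_TM_T(x)-P(x)M_S(x)\Gamma(x)$. Its coefficients lie in $\mathcal K$. By Lemma \ref{vector}, for all $m\geq1$,
\[ \Theta(m)\mathbf v_m\equiv\mathbf u_{m+1}-P(m)M_S(m)\mathbf u_m=0 . \]
The derivation $\partial+\partial_0$ kills $(x+c-e_0)^{-1}$ for every constant $c$, as well as $\mathbf e$ and $\mathbf g$. It also kills $\Gamma$. Indeed, write $g_b=\sum_{a,l}e_0^le_a\gamma_{a,l}$. Then $\Gamma_{a,b}=\sum_l\gamma_{a,l}x^l$, and $\partial_0g_b=0$ means that $(l+1)\gamma_{a,l+1}+\partial_0\gamma_{a,l}=0$. Hence $(\partial+\partial_0)\Theta=0$.

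Suppose that $\Theta\neq0$, and let $d$ be minimal with $\Theta^{(d)}\neq0$. Since $\mathbf v_m^{(0)}=Z_T^m\one$, we get $\sum_b\Theta^{(d)}_{a,b}(m)b^{-m}\equiv0$ for all $a$ and $m$. By Lemma \ref{indep}, the coefficients of $\Theta^{(d)}$ vanish on the words not ending with $e_0$. By Lemma \ref{ends}, $\Theta^{(d)}=0$, a contradiction. \qed

\subsection{Solution of the difference equation}

The depth $d$ part of (\ref{gamma}) is
\begin{equation}\label{depthd}
\Gamma^{(d)}(x+1)Z_T-Z_S^q\,\Gamma^{(d)}(x)=\Delta_d(x),
\end{equation}
where
\[ \Delta_d(x)=\sum_{k=0}^{d-1}\Big((PM_S)^{(d-k)}(x)\,\Gamma^{(k)}(x)+\Gamma^{(k)}(x+1)Z_T\one(x-e_0)^{-1}\mathbf g^{(d-k)}\Big). \]
The matrix $\Delta_d$ depends only on the numbers $\har_q(w)$ and on $\Gamma^{(0)},\dots,\Gamma^{(d-1)}$. Define the Bernoulli numbers $B_k$ and, for $\lambda\neq1$, numbers $\beta_k(\lambda)$ by
\[ \frac{t}{\exp(t)-1}=\sum_{k\geq0}\frac{B_k}{k!}t^k,\qquad \frac1{\exp(t)-\lambda}=\sum_{k\geq0}\beta_k(\lambda)t^k . \]

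\begin{Proposition}\label{recursion}
Let $u$ be a word of depth $d\geq0$ not ending with $e_0$, and let $a\in S$. Put $f_b=\Gamma_{a,b}[u]$ and $h_b=(\Delta_d)_{a,b}[u]$. The power series $f_b$ are given by the following convergent formulas, in which $\lambda_a^{-x}=\exp(-x\log\lambda_a)$:
\begin{gather*}
f_b=b\sum_{k\geq0}\beta_k(b/a^q)\,\partial^kh_b\qquad\text{if }b\neq\pi(a),\\
\partial\big(\lambda_a^{-x}f_{\pi(a)}\big)=a^q\sum_{k\geq0}\frac{B_k}{k!}\,\partial^k\big(\lambda_a^{-x}h_{\pi(a)}\big),\qquad
\sum_{b\in T}b^{-1}f_b(1)=(-1)^d\har_q(e_au).
\end{gather*}
The remaining coefficients of $\Gamma^{(d)}$ are given by \textup{(\ref{endrec})}.
\end{Proposition}

\begin{proof}
Fix $1<\rho<\rho_0$, and consider the Banach algebra of power series converging on $|x|\leq\rho$. It contains $\lambda_a^{\pm x}$ and the $f_b$, hence the $h_b$ by (\ref{depthd}). On it, $\|\partial^k\|\leq|k!|\rho^{-k}$, so $\partial$ has spectral radius at most $\omega/\rho<\omega$. Evaluation at $t=\partial$ is therefore a ring morphism from the analytic functions on $|t|<\omega$ to the bounded operators. By Taylor's formula, $\exp(\partial)$ is the shift $x\mapsto x+1$.

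Equation (\ref{depthd}) reads $(\exp(\partial)-b/a^q)f_b=bh_b$. If $b\neq\pi(a)$, then $b/a^q\notin U$, because $T$ is separated and $\lambda_a\in U$. So $1/(\exp(t)-b/a^q)$ is analytic on $|t|<\omega$, which gives the first formula. If $b=\pi(a)$, the equation becomes $(\exp(\partial)-1)(\lambda_a^{-x}f_b)=a^q\lambda_a^{-x}h_b$. Since $t/(\exp(t)-1)$ is analytic on $|t|<\omega$, we obtain the second formula. The third is (\ref{AHY}), and it fixes the constant of integration. Finally, (\ref{endrec}) applies because $(\partial+\partial_0)\Gamma=0$.
\end{proof}

\section{Comparison between integrals and series}

We determine when the harmonic sums characterize the Frobenius (\S5.1), and show that the radius $\rho_0$ is exact (\S5.2).

\subsection{Proof of part (iii) of the theorem}

Let $T$ be separated, and let $g'\neq g$ be a family of summable Lie series of positive depth satisfying (\ref{main}). Let $k$ be the lowest depth in which they differ, and put $f_b=(g_b-g'_b)^{(k)}$. By (\ref{Hexp}), the depth $k$ part of $H_m^T(e_0,g)-H_m^T(e_0,g')$ is $\sum_bb^{-m}f_b$. So for every harmonic word $w$ and all $m\geq1$,
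\[ \sum_{b\in T}b^{-m}\sum_{l\geq0}f_b[e_0^lw]\,m^l=0. \]
By Lemma \ref{indep}, all $f_b[e_0^lw]$ vanish. By Lemma \ref{ends}, $f_b=0$ for all $b$, a contradiction.

Conversely, let $b\neq b'$ in $T$ with $b/b'\in U$. Define $\pi':S\to T$ by replacing the value $b'$ of $\pi$ by $b$. Then $(q,\pi')$ is admissible. By \S2, its Frobenius $g'$ is a family of summable Lie series of positive depth satisfying (\ref{main}). By (\ref{depthone}), $(g'_{b'})^{(1)}=0$, whereas $g_{b'}^{(1)}\neq0$ since $\pi$ is surjective. \qed

\subsection{The radius of convergence}

Let the datum be admissible, with $q>1$. We show that $g$ is not $\rho_0$-convergent.

Suppose first that $\rho_0=\omega/\varepsilon$, and choose $a$ with $|\log\lambda_a|=\varepsilon$. By (\ref{depthone}), $|g_{\pi(a)}[e_0^le_a]|\rho_0^l=\omega^l/|l!|$. This equals $\omega$ whenever $l$ is a power of $p$, so it does not tend to $0$.

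It remains to show that $g$ is never $p$-convergent. Fix $a\in S$ and set $e_{a'}=0$ for $a'\in S\setminus\{a\}$. By uniqueness in (\ref{defg}), $g_{\pi(a)}$ becomes the Frobenius of $\{a\}\to\{\pi(a)\}$. So we may assume that $S$ and $T$ are singletons. Then $\Gamma[\emptyset]=\lambda_a^x$. With $f=\Gamma[e_a]$, the coefficient of $e_a$ in (\ref{gamma}) gives
\[ f(x+1)-\lambda_af(x)=-\lambda_a^{x+1}\sum_{0<j<q}\frac1{x+j/q}. \]
If $g$ were $p$-convergent, $f$ and $\lambda_a^{\pm x}$ would be analytic on $|x|\leq p$. But the right side would then have a pole at $x=-1/p$. This completes the proof of the theorem. \qed

\section{Application: computation of all $p$-adic multiple polylogarithms}

We recover the integrals $\Phi_a^S$ from Frobenius families, first for roots of unity (\S6.1) and then in general (\S6.2). A series is \emph{defined over} a $\mathbb{Q}$-algebra $\Lambda\subset\Cp$ if its coefficients lie in $\Lambda$.

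\subsection{Roots of unity of any order}

\begin{Lemma}\label{tame}
If $p\nmid N$ and $g^{\mu_N}$ is defined over $\Lambda$, then so are the $R^{\mu_N}_\xi$.
\end{Lemma}

\begin{proof}
We use induction on the weight $k\geq2$. The weight one part of $g_{\xi^p}$ is $e_\xi$. So in weight $k$, equation (\ref{defg}) says that $(p^{k-1}-\sigma)\mathbf r$ is defined over $\Lambda$. Here $\mathbf r$ is the vector of all weight $k$ coefficients of the $R_\xi$, and $\sigma$ is a permutation of the coordinates. The matrix $p^{k-1}-\sigma$ is invertible over $\mathbb{Q}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
By (C2), $\Phi^{\mu_N}_\xi$ is obtained from $\Phi^{\mu_N}_1$ by permuting the letters. For $N'\mid N$, $\Phi_1^{\mu_{N'}}$ is obtained from it by setting some letters equal to $0$. So the listed generators belong to the algebra of level $N$. Let $\Lambda$ be the algebra they generate. We show by induction on $v_p(N)$ that $\Phi_1=\Phi_1^{\mu_N}$ is defined over $\Lambda$.

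Let $C=\mu_N\cap\mu_p$. The series $\sum_{\zeta\in C}R_\zeta$ is defined over $\Lambda$. This follows from Lemma \ref{tame} if $p\nmid N$, and from (\ref{defg}) with $b=1$ and the induction hypothesis if $p\mid N$.

Suppose that the $\Phi_\zeta$, $\zeta\in C$, are defined over $\Lambda$ in weights $<k$. Then the weight $k+1$ part of $\sum_{\zeta\in C}[e_\zeta,\Phi_\zeta]$ is defined over $\Lambda$. Let $ue_y$ be a word of weight $k$, with $y\in\mu_N\cup\{0\}$. The coefficient of $e_\zeta ue_y$ in this sum is
\[ \Phi_\zeta[ue_y]\quad\text{if }y\notin C,\qquad\qquad \Phi_\zeta[ue_y]-\Phi_y[e_\zeta u]\quad\text{if }y\in C. \]
Let $w$ be a word of weight $k$ containing a letter not indexed by $C$. By induction on the length of the longest suffix of $w$ whose letters are indexed by $C$, we get $\Phi_\zeta[w]\in\Lambda$ for all $\zeta\in C$. For the other words, $\Phi_\zeta[w]$ is one of the generators if $p\mid N$, and it is $\Phi_1[e_1^k]=0$ if $p\nmid N$.
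\end{proof}

\begin{Remark}\label{failure}
For $p\nmid N$ the harmonic identity characterizes the zeta values themselves \cite{J2}. This fails for $N=p$. Put $R=\sum_{\zeta\in\mu_p}R_\zeta$. For $c\in\Cp$, replace each $\Phi_\zeta$ by $\exp(-ce_\zeta)\Phi_\zeta\exp(cR)$. The new series are group-like, have the same symmetry under $\mu_p$, and give the same sum $R$. So they give the same Frobenius for $\mu_p\to\{1\}$ and every $q>1$. Yet the coefficients $\log(1-\zeta)$, $\zeta\neq1$, have been shifted by $c$. This is why we now vary the coordinate on $\mathbb{P}^1$.
\end{Remark}

\subsection{Arbitrary arguments}

\begin{Lemma}\label{conj}
Let $X,X'\in\m$ be defined over $\Lambda$, with the same weight one part $\ell$, a non-zero rational combination of the letters. Let $\gamma$ be group-like with $\gamma X\gamma^{-1}=X'$. If the weight one part of $\gamma$ is defined over $\Lambda$, then so is $\gamma$.
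\end{Lemma}

\begin{proof}
Write $\log\gamma=\sum_k\gamma_k$, with $\gamma_k$ a Lie polynomial of weight $k$. If $\gamma_1,\dots,\gamma_{k-1}$ are defined over $\Lambda$, the weight $k+1$ part of the equation shows that $[\gamma_k,\ell]$ is too. The centralizer of $\ell$ consists of the series in $\ell$. So for $k\geq2$, $\ad(\ell)$ is injective on Lie polynomials of weight $k$. As it is defined over $\mathbb{Q}$, $\gamma_k$ is defined over $\Lambda$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
Call \emph{cluster} a non-empty intersection of $S\cup\{0\}$ with a closed disc. The clusters form a tree under inclusion.

(a) \emph{The data.} Let $C$ be a cluster of diameter $r>0$. Choose points $y_C,y'_C$ at distance $r$ from each other and from every point of $C$. Put $\varphi(z)=(z-y_C)/(z-y'_C)$ and $S_C=\varphi(S\cup\{0,\infty\})$. The elements of $S_C$ are units. For $a,a'\in C$ we have $|\varphi(a)-\varphi(a')|=|a-a'|/r$ and $|\varphi(a)-1|=1$. The other elements of $S_C$ are congruent to $1$. So for each child $C'$ of $C$, the set $\varphi(C')$ is the intersection of $S_C$ with a residue class.

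Choose $N'$ prime to $p$ such that the Teichm\"uller representatives of the elements of all the $S_C$ lie in $\mu_{N'}$. Let $\pi_C:S_C\to\mu_{N'}$ be the Teichm\"uller map. If $q\equiv1\bmod N'$ is a large enough power of $p$, all the data $(q,\pi_C)$ are admissible. Our list consists of these data and the one defining $g^{\mu_{N'}}$. Let $\mathcal X$ consist of $S\cup\{0\}$ and the $y_C$. Let $\Lambda$ be generated over $\mathbb{Q}$ by the coefficients of these Frobenius families and by the logarithms in the statement. By part (ii) of the theorem, it suffices to show that each $\Phi^S_a$ is defined over $\Lambda$.

(b) \emph{The vertices of the tree.} Put $R^S_0=e_0$ and $\Phi^S_0=1$. For any cluster $C$ put $R_C=\sum_{a\in C}R^S_a$. Put $Y_C=L_S(y_C)$ if $C$ has positive diameter, and $Y_{\{a\}}=\Phi^S_a$.

Let $C'$ be a child of $C$. By Lemma \ref{tame} and (\ref{defg}) for $(q,\pi_C)$, the series $\sum_{a\in C'}R^{S_C}_{\varphi(a)}$ is defined over $\Lambda$. Let $\psi:\E_{S_C}\to\E_S$ be the substitution
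\[ e_0\mapsto0,\qquad e_{\varphi(a)}\mapsto e_a\quad(a\in S\cup\{0\}),\qquad e_{\varphi(\infty)}\mapsto-\sum_{a\in S\cup\{0\}}e_a . \]
The function $(\varphi(z)-\varphi(a))/(\varphi(z)-\varphi(\infty))$ is a constant multiple of $z-a$. So $\psi(L_{S_C}\circ\varphi)$ is a Coleman solution of (\ref{KZ}). It extends analytically to $y_C$ with value $1$, hence it equals $L_SY_C^{-1}$. Taking monodromies gives $\psi(R^{S_C}_{\varphi(a)})=Y_CR^S_aY_C^{-1}$. Therefore $Y_CR_{C'}Y_C^{-1}$ is defined over $\Lambda$.

(c) \emph{The edges of the tree.} The series $Y_{C'}R_{C'}Y_{C'}^{-1}$ is also defined over $\Lambda$. Indeed, it equals $e_a$ if $C'=\{a\}$, and otherwise we sum the result of (b) over the children of $C'$. The weight one coefficients of $Y_C$ and $Y_{C'}$ are $0$, or of the form $\log y$ or $\log(1-y/a)$ with $y\in\mathcal X$ and $a\in S$. So they lie in $\Lambda$. By Lemma \ref{conj}, $Y_{C'}Y_C^{-1}$ is defined over $\Lambda$.

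Finally, $\Phi^S_a=Y_{\{a\}}Y_{\{0\}}^{-1}$ is the product of these series and their inverses along the path from $\{0\}$ to $\{a\}$ in the tree.
\end{proof}

\end{document}
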